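\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RP}{\mathsf{RP}}
\newcommand{\pass}{\mathrm{pass}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Four-Call Register Programs\\ and the Power of Additional Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clean register program adds a function of its input to an output register
and returns every other register to its arbitrary initial value. Vinciguerra
(2026) recently computed $x^{2r-1}$ with $r$ registers and four input accesses,
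using a passive output register. He asked whether this degree is the best
possible, and whether further accesses would raise it substantially. We answer
both questions.

First, we characterize four accesses exactly. In characteristic $0$, or in
sufficiently large characteristic, a polynomial has a passive program with $r$
registers and four accesses if and only if its degree is at most $2r-1$. For a
polynomial in $d$ variables, we determine the optimal number of registers up to
an additive $d$.

Second, further accesses help a great deal. Six accesses reach degree
$\lfloor r/2\rfloor^2$, and $2k+2$ accesses reach degree $\Omega_k(r^k)$. Every
polynomial of degree $n$ can be computed with $O(\log n)$ registers and
$O(\log n)$ accesses. In the other direction, no fixed numbers of registers and
accesses suffice for all powers $x^n$ in characteristic $0$.

As applications, we improve the trade-off between passes and catalytic memory
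for frequency moments, and we prove a register lower bound for four-call matrix
powering that is tight for every fixed odd exponent.
\end{abstract}

\section{Introduction}

\subsection{Catalytic computation}
A catalytic machine has a small work tape and a much larger tape that is
already full. It may overwrite the large tape, provided that it puts the
original contents back before halting. Buhrman, Cleve, Kouck\'y, Loff, and
Speelman~\cite{BCKLS14} defined the model and showed that such borrowed memory
lets a logspace machine evaluate uniform $\mathsf{TC}^1$ circuits.

The same techniques have since produced space-efficient algorithms for tree
evaluation~\cite{CM24,HPR26} and, through them, a simulation of time in
roughly square-root space~\cite{Wil25}. They have also been carried over to
branching programs~\cite{CM22}, communication~\cite{PSW25}, and
streaming~\cite{BCCPV26,KKK26}. Mertz~\cite{Mer23} surveys the area.

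\subsection{Register programs}
Many of these algorithms are built from register programs, which go back to
Coppersmith and Grossman~\cite{CG75} and Ben-Or and Cleve~\cite{BC92}. Two costs
matter. The registers occupy catalytic memory. The input accesses, also called
\emph{calls}, multiply under composition and become passes in a streaming
algorithm.

The basic task is to compute $x^n$. Buhrman et al.\ do so with four calls and
$n+2$ registers, and the interpolation method of Cook and
Mertz~\cite{CM24,Gol24} uses two registers and $n+1$ calls. The work closest to
ours is that of Vinciguerra~\cite{Vin26}. It considers \emph{passive} programs,
which never read their output register, and the largest degree
$D^{\pass}_{r,K}(t)$ that they reach over a field $K$ with $r$ registers and $t$
calls. In characteristic $0$, it shows that three calls do not go beyond degree
two, and that $D^{\pass}_{2,K}(t)=t-1$ for $t\ge2$. Its main construction
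computes $x^{2r-1}$ with four calls, so that
\begin{equation*}
  D^{\pass}_{r,K}(4)\ge 2r-1 .
\end{equation*}
Composing this program with itself gives $x^n$ with $r+1$ registers and
$4(2r-1)n^{\log_{2r-1}4}$ calls.

The paper~\cite{Vin26} closes by asking whether the displayed inequality is
strict, and whether additional calls increase the degree drastically. For
$r\ge3$ and $t\ge4$, it does not even rule out that the degree is unbounded.

\subsection{Our results}
Our first result identifies exactly the polynomials that four calls can compute.

\begin{theorem*}
Let $r\ge2$ and $f\in K[x]$, where $K$ has characteristic $0$ or characteristic
greater than $\max\{2r-1,\deg f\}$. Then $f$ has a passive program with $r$
registers and four calls if and only if $\deg f\le2r-1$. In particular,
$D^{\pass}_{r,K}(4)=2r-1$ in characteristic $0$.
\end{theorem*}

For the lower bound, we find inside any four-call program two families of
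permutations that commute up to a translation of the output. These translations
form a bilinear pairing of rank $\deg f-1$, and each work register can account
for at most two units of rank. For the upper bound, we keep the encoding
of~\cite{Vin26}, in which the work registers are the coefficients of a
polynomial $q$, and we add a new output rule: each call contributes $\int q^2$.
This rule handles every $f$ of degree at most $2r-1$, and its verification takes
a few lines.

\medskip
The lower bound extends to several variables, when a call may access all of them
at once. Let $\rho(F)$ be the rank of the coefficient matrix of
$F(x+y)-F(x)-F(y)+F(0)$.

\begin{theorem*}
Let $F\in K[x_1,\dots,x_d]$, where $K$ has characteristic $0$ or greater than
$\deg F$. The least number of work registers in a passive four-call program for
$F$ lies between $\lceil\rho(F)/2\rceil$ and $\lceil\rho(F)/2\rceil+d$.
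\end{theorem*}

\medskip
We then show that the linear barrier disappears at six calls.

\begin{theorem*}
Let $r\ge3$ and $k\ge1$, and let $K$ be any field with more than $k$ elements.
Every polynomial in $K[x]$ of degree at most
\begin{equation*}
  \max\left\{\left(\left\lfloor\tfrac{r-2}{k}\right\rfloor+1\right)^{k},\;
  \left(\left\lfloor\tfrac{k}{r-2}\right\rfloor+1\right)^{r-2}\right\}
\end{equation*}
has a passive program with $r$ registers and $2k+2$ calls.
\end{theorem*}

With a constant number $t$ of calls, the degree therefore grows at least like
$r^{\lfloor t/2\rfloor-1}$, whereas composing the program of~\cite{Vin26} gives
the exponent $\log_4t$. To get down to $O_\varepsilon(n^\varepsilon)$ calls we
need about $1/\varepsilon$ registers, whereas~\cite{Vin26} needs about
$4^{1/\varepsilon}/2$. The table compares upper bounds for $x^n$.

\begin{center}
\small
\begin{tabular}{lcc}
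\hline
 & registers & calls\\ \hline
Buhrman et al.~\cite{BCKLS14} & $n+2$ & $4$\\
Cook and Mertz~\cite{CM24} & $2$ & $n+1$\\
Vinciguerra~\cite{Vin26}, $n$ odd & $(n+1)/2$ & $4$\\
Vinciguerra~\cite{Vin26} & $r+1$ & $4(2r-1)\,n^{\log_{2r-1}4}$\\ \hline
This work (optimal for four calls) & $\lceil(n+1)/2\rceil$ & $4$\\
This work & $k\,n^{1/k}+2$ & $2k+2$\\
This work & $r+1$ & $2(r-1)\,n^{1/(r-1)}+2$\\
This work & $\lceil\log_2n\rceil+2$ & $2\lceil\log_2n\rceil+2$\\ \hline
\end{tabular}
\end{center}

\medskip
Our last theorem concerns programs that may read their output register.

\begin{theorem*}
Let $K$ have characteristic $0$. A program with $r$ registers and four calls can
compute $x^n$ only if $n\le2r+1$. Moreover, for all $r$ and $t$, only finitely
many powers $x^n$ have a program with $r$ registers and $t$ calls.
\end{theorem*}

The second statement gives no explicit bound, and we do not claim that our
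constructions with six or more calls are optimal.

\medskip
We give two applications. The frequency moment of order $D$ can be computed in
$O(\log D)$ passes with $O(\log D)$ catalytic registers per item. The four-call
matrix powering program of~\cite{Vin26} uses the optimal number of registers, up
to a factor that depends only on the exponent.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model and recalls the product representation
of a program. Section~\ref{sec:lower} contains the lower bounds.
Section~\ref{sec:four} gives the matching four-call programs, and
Section~\ref{sec:more} gives the programs with more calls.
Section~\ref{sec:apps} treats streaming and matrix powering.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Register programs}
We use the model of~\cite{AFMSV25,Vin26}.

\begin{definition}[Register program]
A program over a field $K$ has an input $x\in K^d$ and registers
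$R_1,\dots,R_r$, each holding an element of $K$. It is a sequence of steps of
two kinds.
\begin{itemize}
  \item A \emph{basic instruction} adds to one register a fixed polynomial in
    the other registers.
  \item A \emph{call} adds $\Lambda x$ to the vector of registers, for a fixed
    matrix $\Lambda\in K^{r\times d}$.
\end{itemize}
The last register $O=R_r$ is the \emph{output register}, and the others are
\emph{work registers}. The program \emph{computes} $F\in K[x_1,\dots,x_d]$ if,
for every input and every initial state, it adds $F(x)$ to $O$ and restores the
work registers. It is \emph{passive} if $O$ occurs in none of the polynomials of
its basic instructions.
\end{definition}

For $d=1$, a call in~\cite{Vin26} changes only one register. Our univariate
programs obey this restriction, and our lower bounds do not need it. For $d>1$,
a call is a simultaneous access to all inputs, as in the matrix programs
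of~\cite{Vin26}. We write $F\in\RP_K(r,t)$ if $F$ has a program with $r$
registers and at most $t$ calls, and $F\in\RP^{\pass}_K(r,t)$ if it has a passive
one.

Over a finite field $K$, a uniform program with $r$ registers, $d$ inputs, and
$T$ steps can be run on a catalytic machine with $O(r\log|K|)$ catalytic bits and
$O(\log T+\log d+\log|K|)$ clean bits~\cite[Lemma~15]{BCKLS14}.

\subsection{The rank of a polynomial}

\begin{definition}[Rank]
For $F\in K[x_1,\dots,x_d]$, let
\begin{equation*}
  \Delta F(x,y)=F(x+y)-F(x)-F(y)+F(0).
\end{equation*}
We denote by $\rho(F)$ the rank of the matrix whose $(\alpha,\beta)$ entry is the
coefficient of $x^\alpha y^\beta$ in $\Delta F$.
\end{definition}

A rank factorization of this matrix gives
\begin{equation}
  \Delta F(x,y)=\sum_{l=1}^{\rho(F)}a_l(x)b_l(y)=\ip{a(x)}{b(y)},
  \label{eq:factorization}
\end{equation}
where the $a_l$ are linearly independent, have no constant term, and have degree
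less than $\deg F$. The same holds for the $b_l$. In characteristic $0$ and for
nonconstant $F$, the number $\rho(F)+2$ is the dimension of the space spanned by
$F$ and all its partial derivatives, a measure studied by Nisan and
Wigderson~\cite{NW97}.

\begin{lemma}
\label{lem:univariate-rank}
If $f\in K[x]$ has degree $n\ge1$ and $n!\ne0$ in $K$, then $\rho(f)=n-1$.
\end{lemma}

\begin{proof}
Write $f=\sum f_ix^i$. The nonzero entries of the matrix lie in the block
$1\le i,j\le n-1$, where the $(i,j)$ entry is $\binom{i+j}{i}f_{i+j}$. This entry
is zero for $i+j>n$ and nonzero for $i+j=n$, so the block is invertible.
\end{proof}

\subsection{Product representations}
Let $Z(c)$ be the permutation of $K^r$ that adds $c$ to $O$. Let
$M=K[R_1,\dots,R_r]$, and let $\partial_O$ be differentiation with respect to
$O$. The next lemma is a variant of~\cite[Lemma~3.1]{Vin26}. We include the proof
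because we also need it over finite fields and for programs that are not
passive.

\begin{lemma}
\label{lem:product}
Suppose that a program with $t$ calls computes $F$, and that $F(0)=0$.
\begin{enumerate}
  \item There are homomorphisms $G_1,\dots,G_t$ from $(K^d,+)$ to the group of
    permutations of $K^r$ such that $G_t(x)\cdots G_1(x)=Z(F(x))$ for all $x$.
  \item If the program is passive, every $G_i(x)$ commutes with every $Z(c)$.
  \item If $d=1$ and $K$ has characteristic $0$, there are $K$-derivations
    $D_1,\dots,D_t$ of $M$ such that, in $\operatorname{End}_K(M)[[x]]$,
    \begin{equation}
      \exp(xD_1)\cdots\exp(xD_t)=\exp\bigl(F(x)\partial_O\bigr).
      \label{eq:operator}
    \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write the program as $B_tT_t(x)B_{t-1}\cdots B_1T_1(x)B_0$, where $T_i(x)$ is the
$i$th call and each $B_i$ is a composition of basic instructions. Put
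$C_i=B_{i-1}\cdots B_0$ and $G_i(x)=C_i^{-1}T_i(x)C_i$. The input $x=0$ shows
that $B_t=C_t^{-1}$, so the product $G_t(x)\cdots G_1(x)$ telescopes to the
program. This proves the first claim. The second holds because every step of a
passive program commutes with $Z(c)$.

For the third claim, let a polynomial map act on $M$ by substitution, which
reverses the order of products. By Taylor's formula, $T_i(x)$ acts as
$\exp(x\delta_i)$, where $\delta_i$ is a derivation with constant coefficients.
Hence $G_i(x)$ acts as $\exp(xD_i)$, where $D_i$ is the conjugate of $\delta_i$
by an automorphism of $M$. Applied to any element of $M$, the two sides
of~\eqref{eq:operator} give polynomials in $x$ that agree on the infinite
set~$K$.
\end{proof}

The assumption $F(0)=0$ costs nothing, since a basic instruction can add a
constant to $O$. We may also pad a program with calls in which $\Lambda=0$.

\section{Register Lower Bounds}
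\label{sec:lower}

We begin with an identity that every four-call program satisfies. We apply it
first to passive programs and then to general ones. The last subsection treats
an arbitrary number of calls by a different method.

\subsection{A commutation identity}

\begin{lemma}
\label{lem:commutation}
Let $g_1,g_2,g_3,g_4$ be homomorphisms from an abelian group $X$ to a group
$\Gamma$. Suppose that $\zeta(x)=g_1(x)g_2(x)g_3(x)g_4(x)$ is central in $\Gamma$
for every $x\in X$. Put
\begin{equation*}
  U(x)=g_1(x)g_2(x),\qquad V(y)=g_2(y)g_3(y).
\end{equation*}
Then, for all $x,y\in X$,
\begin{equation*}
  U(x)V(y)=\zeta(x+y)\,\zeta(x)^{-1}\zeta(y)^{-1}\,V(y)U(x).
\end{equation*}
\end{lemma}

\begin{proof}
Let $W=g_1(-y)\,g_4(-x-y)\,g_3(-x)$. The hypothesis at $x+y$ gives
\begin{equation*}
  U(x)V(y)=g_1(-y)\bigl[g_1(x+y)g_2(x+y)g_3(x+y)\bigr]g_3(-x)=\zeta(x+y)\,W .
\end{equation*}
The hypothesis at $y$ and at $x$ gives $V(y)=\zeta(y)g_1(-y)g_4(-y)$ and
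$U(x)=\zeta(x)g_4(-x)g_3(-x)$. Hence $V(y)U(x)=\zeta(x)\zeta(y)\,W$.
\end{proof}

\begin{remark}
For $X=\mathbb Z$ and trivial $\zeta$, the hypothesis is the presentation, due to
Dicks and Leary~\cite{DL99}, of the Bestvina--Brady group of the four-cycle. That
group lies in a direct product of two free groups, with $U$ in one factor and $V$
in the other. The lemma is this known fact with a central twist.
\end{remark}

\subsection{Passive programs with four calls}
Our argument counts states over a finite field. It needs the following fact
about the vectors $a(x)$ in~\eqref{eq:factorization}.

\begin{lemma}
\label{lem:span}
Let $K$ be a finite field of characteristic $p$. Let
$a_1,\dots,a_\rho\in K[x_1,\dots,x_d]$ be linearly independent polynomials of
degree less than $p$, without constant terms. Then the vectors $a(x)$, for
$x\in K^d$, generate $K^\rho$ as an additive group.
\end{lemma}

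\begin{proof}
Let $|K|=p^e$. If the claim fails, some nonzero $\mathbb F_p$-linear functional
vanishes on all $a(x)$. It has the form $v\mapsto\operatorname{Tr}\ip{c}{v}$ with
$0\ne c\in K^\rho$. The polynomial $P=\ip{c}{a}$ is nonzero, and
$P+P^p+\cdots+P^{p^{e-1}}$ vanishes on $K^d$.

Every monomial of $P^{p^j}$ has exponent vector $p^j\alpha$, where $\alpha\ne0$
has entries less than $p$. Different values of $j$ therefore contribute
different monomials, and all exponents are less than $p^e$. A nonzero polynomial
of degree less than $|K|$ in each variable cannot vanish on $K^d$.
\end{proof}

\begin{theorem}
\label{thm:rank-bound}
Let $F\in K[x_1,\dots,x_d]$, and suppose that $(\deg F)!\ne0$ in $K$. If a
passive program with $m$ work registers and at most four calls computes $F$, then
$\rho(F)\le2m$.
\end{theorem}

\begin{proof}
We may assume that $F(0)=0$ and that there are exactly four calls. Write
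$\rho=\rho(F)$.

\medskip\noindent\textbf{Finite fields.}
Let $|K|=q$. Take $G_1,\dots,G_4$ from Lemma~\ref{lem:product}, and let $\Gamma$
be the group generated by all $G_i(x)$ and all $Z(c)$. Each $Z(c)$ is central in
$\Gamma$. Lemma~\ref{lem:commutation}, with $g_i=G_{5-i}$,
and~\eqref{eq:factorization} give
\begin{equation*}
  U(x)V(y)=Z\bigl(\ip{a(x)}{b(y)}\bigr)\,V(y)U(x)\qquad(x,y\in K^d).
\end{equation*}
Let $\mathcal F$ be the free group with one generator for each point of $K^d$.
Extend $U$ and $V$ to homomorphisms $\mathcal F\to\Gamma$, and extend $a$ and $b$
to homomorphisms $\mathcal F\to(K^\rho,+)$. The last two are surjective by
Lemma~\ref{lem:span}. Since $Z(c)$ is central, we can move the letters of one
word past those of another, one pair at a time, and obtain
\begin{equation}
  U(\gamma)V(\eta)=Z\bigl(\ip{a(\gamma)}{b(\eta)}\bigr)\,V(\eta)U(\gamma)
  \qquad(\gamma,\eta\in\mathcal F).
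  \label{eq:words}
\end{equation}

Partition the state space into the $q^m$ lines on which the work registers are
constant. An element of $\Gamma$ commutes with every $Z(c)$. It therefore
permutes these lines, and it acts by a translation on any line that it
preserves. Fix a line $L$, and let
\begin{equation*}
  S_U=\{\gamma: U(\gamma)L=L\},\qquad S_V=\{\eta: V(\eta)L=L\}.
\end{equation*}
These subgroups have index at most $q^m$ in $\mathcal F$. Hence $a(S_U)$ and
$b(S_V)$ each have at least $q^{\rho-m}$ elements, and each spans a $K$-subspace
of dimension at least $\rho-m$.

For $\gamma\in S_U$ and $\eta\in S_V$, both $U(\gamma)$ and $V(\eta)$ translate
$L$, so they commute on $L$. By~\eqref{eq:words}, $\ip{a(\gamma)}{b(\eta)}=0$. The
two subspaces are thus orthogonal in $K^\rho$. It follows that
$2(\rho-m)\le\rho$, that is, $\rho\le2m$.

\medskip\noindent\textbf{Infinite fields.}
Correctness is now a polynomial identity in the input and the initial state.
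Choose a nonzero $\rho\times\rho$ minor $\mu$ of the coefficient matrix of
$\Delta F$. Let $A\subseteq K$ be the ring generated by the coefficients of the
program and of $F$, together with $1/\mu$ and $1/(\deg F)!$. As $A$ is a finitely
generated $\mathbb Z$-algebra, its quotient by a maximal ideal is a finite field.
That field has characteristic greater than $\deg F$. The reduced program computes
the reduction of $F$, whose rank is at least $\rho$ because $\mu$ is a unit. The
finite case applies.
\end{proof}

Together with Lemma~\ref{lem:univariate-rank}, this gives the univariate bound.

\begin{corollary}
\label{cor:degree-bound}
If $f\in\RP^{\pass}_K(r,4)$ has degree $n$ and $n!\ne0$ in $K$, then $n\le2r-1$.
\end{corollary}

Some condition on the characteristic is necessary. In characteristic $p$, the
identity $(\tau+x)^{p^j}-\tau^{p^j}=x^{p^j}$ computes $x^{p^j}$ with two registers
and two calls.

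\subsection{Programs that read their output}
Without passivity, $Z(c)$ need not be central. For a power $x^n$, however, it is
central up to terms of order greater than $n$. This is enough to show that
dropping passivity saves at most one register.

\begin{theorem}
\label{thm:nonpassive}
Let $K$ have characteristic $0$. If $x^n\in\RP_K(r,4)$, then $n\le2r+1$.
\end{theorem}

\begin{proof}
Assume $n\ge2$, and take $D_1,\dots,D_4$ from~\eqref{eq:operator}. Let $\Gamma$ be
the group of elements with constant term $I$ in
$\operatorname{End}_K(M)[[x,y]]/(x,y)^{n+1}$. For
$\ell\in\mathbb Zx+\mathbb Zy$, put $g_i(\ell)=\exp(\ell D_i)$. Then
$\zeta(\ell)=I+\ell^n\partial_O$, which is central in $\Gamma$. Write
\begin{equation*}
  U(x)=\exp(xD_1)\exp(xD_2)=\sum_iU_ix^i,\qquad
  V(y)=\exp(yD_2)\exp(yD_3)=\sum_jV_jy^j .
\end{equation*}
By Lemma~\ref{lem:commutation}, $U(x)V(y)-V(y)U(x)$ is congruent to
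$((x+y)^n-x^n-y^n)\partial_O$ modulo $(x,y)^{n+1}$. Thus, for $i,j\ge1$, the
bracket $[U_i,V_j]$ is $0$ if $i+j<n$, and it is $\binom ni\partial_O$ if $i+j=n$.

Define $X_i$ and $Y_j$ by
\begin{equation*}
  U'(x)U(x)^{-1}=\sum_{i\ge1}X_ix^{i-1},\qquad
  V'(y)V(y)^{-1}=\sum_{j\ge1}Y_jy^{j-1}.
\end{equation*}
The first series equals $D_1+\exp(x\operatorname{ad}D_1)D_2$, so every $X_i$ is a
derivation. Moreover, $X_i-iU_i$ is a noncommutative polynomial in
$U_1,\dots,U_{i-1}$. The same statements hold for $Y_j$ and the $V_j$. Therefore
\begin{equation}
  [X_i,Y_j]=0\quad(i+j<n),\qquad
  [X_i,Y_{n-i}]=i(n-i)\binom ni\partial_O .
  \label{eq:brackets}
\end{equation}

For a derivation $X$, let $X(0)\in K^r$ be the value of $(XR_1,\dots,XR_r)$ at the
origin. There are at most $r$ indices $i$ for which $X_i(0)$ lies outside the span
of $X_1(0),\dots,X_{i-1}(0)$, and likewise for the $Y_j$. Suppose that $n-1>2r$.
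Then some $i\in\{1,\dots,n-1\}$ admits scalars $\alpha_l,\beta_l$ such that
\begin{equation*}
  X=X_i-\sum_{l<i}\alpha_lX_l,\qquad Y=Y_{n-i}-\sum_{l<n-i}\beta_lY_l
\end{equation*}
satisfy $X(0)=Y(0)=0$. Both $X$ and $Y$ then map $M$ into the ideal
$(R_1,\dots,R_r)$, and so does $[X,Y]$. But~\eqref{eq:brackets} shows that $[X,Y]$
maps $O$ to a nonzero constant, a contradiction.
\end{proof}

\subsection{Any fixed number of calls}
We use the Ritt--Raudenbush basis theorem~\cite[Ch.~III]{Kol73}. Consider a ring
of differential polynomials over $\mathbb Q$, with finitely many differential
indeterminates and finitely many commuting derivations. The theorem states that
every ascending chain of radical differential ideals in this ring stabilizes.

\begin{theorem}
\label{thm:finite}
For all $r$ and $t$ there is an integer $N(r,t)$ such that, over every field $K$
of characteristic $0$, $x^n\in\RP_K(r,t)$ implies $n\le N(r,t)$.
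\end{theorem}

\begin{proof}
Let $\mathcal A$ be the ring of differential polynomials over $\mathbb Q$ in
indeterminates $a_{ij}$, for $i\le t$ and $j\le r$, with commuting derivations
$\delta_1,\dots,\delta_r$. Extend these to $\mathcal A[R_1,\dots,R_r]$ by setting
$\delta_jR_j=1$ and $\delta_jR_l=0$ for $l\ne j$. Put
$\mathcal D_i=\sum_ja_{ij}\delta_j$. For $k\ge1$, let $e_{kj}$ be the coefficient
of $x^k$ in
\begin{equation*}
  \exp(x\mathcal D_1)\cdots\exp(x\mathcal D_t)R_j .
\end{equation*}
Since $\mathcal D_iR_j=a_{ij}$, we have $e_{kj}\in\mathcal A$. Let $I_k$ be the
smallest radical differential ideal of $\mathcal A$ that contains all $e_{lj}$
with $l\le k$. By the basis theorem, there is $N=N(r,t)$ such that $I_k=I_N$ for
all $k\ge N$.

Suppose that $x^n\in\RP_K(r,t)$ with $n>N$, and take $D_1,\dots,D_t$
from~\eqref{eq:operator}. Let $\varphi\colon\mathcal A\to M$ be the ring
homomorphism that sends $a_{ij}$ to $D_iR_j$ and intertwines $\delta_j$ with
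$\partial/\partial R_j$. It intertwines $\mathcal D_i$ with $D_i$. Hence
$\varphi(e_{kj})$ is the coefficient of $x^k$ in $\exp(x^n\partial_O)R_j$, which
gives $\varphi(e_{kj})=0$ for $k<n$ and $\varphi(e_{nr})=1$.

The kernel of $\varphi$ is a prime differential ideal, so it contains $I_N$. But
$e_{nr}\in I_n=I_N$, a contradiction.
\end{proof}

\section{A Four-Call Program for Every Polynomial of Degree at Most $2r-1$}
\label{sec:four}

In this section we match Corollary~\ref{cor:degree-bound}.

\begin{theorem}
\label{thm:four-call}
Let $r\ge2$, and suppose that $(2r-1)!\ne0$ in $K$. Then every $f\in K[x]$ of
degree at most $2r-1$ lies in $\RP^{\pass}_K(r,4)$.
\end{theorem}

Put $m=r-1$ and name the work registers $Y_0,\dots,Y_{m-1}$. They store the lower
coefficients of a polynomial of degree $m$, and each call shifts its argument by
$\pm x$. This encoding, the centered coordinates used below, and the pattern of
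four alternating shifts come from~\cite[Section~4]{Vin26}. There the output
updates are obtained by solving a linear system for the single target
$x^{2r-1}$. We replace them by an integral.

All integrals below are formal. Their integrands have degree at most $2m$, so
they are defined over $K$ and obey the usual rules.

\subsection{Slides}
For $\kappa\in K\setminus\{0\}$, let
\begin{equation*}
  q_\kappa(u)=\kappa u^m+Y_{m-1}u^{m-1}+\cdots+Y_0 .
\end{equation*}
The \emph{slide} $S_\kappa(x)$ adds $\int_0^xq_\kappa(u)^2\,du$ to $O$, and then
replaces each $Y_j$ by the coefficient of $u^j$ in $q_\kappa(u+x)$.

\begin{lemma}
\label{lem:slide}
Each of $S_\kappa(x)$ and $S_\kappa(-x)$ can be carried out passively, with one
call and no further registers.
\end{lemma}

\begin{proof}
Let $h=Y_{m-1}/(m\kappa)$. Then
\begin{equation*}
  C(u):=q_\kappa(u-h)=\kappa u^m+c_{m-2}u^{m-2}+\cdots+c_0,
\end{equation*}
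where $c_j-Y_j$ is a polynomial in $Y_{j+1},\dots,Y_{m-1}$. Replacing $Y_j$ by
$c_j$ for $j=0,\dots,m-2$, in this order, is therefore a sequence $\Pi$ of basic
instructions. So is $\Pi^{-1}$.

Since $q_\kappa(u+x)=C(u+h+x)$, the slide fixes every $c_j$ and changes $h$ to
$h+x$. With $J(h,c)=\int_0^hC(u)^2\,du$, it adds $J(h+x,c)-J(h,c)$ to $O$. It is
thus implemented by
\begin{equation*}
  \Pi;\quad O\gets O-J(h,c);\quad Y_{m-1}\gets Y_{m-1}+m\kappa x;\quad
  O\gets O+J(h,c);\quad\Pi^{-1},
\end{equation*}
where $h$ and $c$ are read from the current registers. For $S_\kappa(-x)$, change
the sign of the call.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:four-call}]
Let $f=\sum_{i=0}^{2m+1}f_ix^i$ and $v(u)=(u-x)^m$. Define
$w(u)=\sum_{j=0}^mw_ju^j$ and $\lambda_0,\dots,\lambda_{m-1}$ by
\begin{equation*}
  w_j=(-1)^m\frac{(m+j+1)!}{2\,j!\,m!}\,f_{m+j+1},\qquad
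  \lambda_j=(-1)^{m-j}\binom mj^{-1}f_{m-j}.
\end{equation*}
Let $v_j=\binom mj(-x)^{m-j}$ be the coefficient of $u^j$ in $v$. The beta
integral
\begin{equation*}
  \int_0^xu^j(u-x)^m\,du=(-1)^m\frac{j!\,m!}{(m+j+1)!}\,x^{m+j+1}
\end{equation*}
shows that
\begin{equation}
  f(x)=f_0+\sum_{j<m}\lambda_jv_j+2\int_0^xv(u)w(u)\,du .
  \label{eq:target}
\end{equation}
The field has at least five elements. We may therefore choose $\kappa$ so that
$\kappa$, $\kappa+1$, $\kappa+1+w_m$, and $\kappa+w_m$ are all nonzero.

Let $q$ be the initial value of $q_\kappa$. The program is listed below. The
middle column gives a polynomial whose coefficients of $1,u,\dots,u^{m-1}$ are in
the work registers after the step. The last column gives the amount that a slide
adds to $O$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clll}
\hline
 & step & work registers & contribution of the slide\\ \hline
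1 & $O\gets O+f_0-\sum_j\lambda_jY_j$ & $q(u)$ & \\
2 & $S_\kappa(x)$ & $q(u+x)$ & $+\int_0^xq^2$\\
3 & $S_{\kappa+1}(-x)$ & $(q+v)(u)$ & $-\int_0^x(q+v)^2$\\
4 & $O\gets O+\sum_j\lambda_jY_j$ & $(q+v)(u)$ & \\
5 & $Y_j\gets Y_j+w_j$ for all $j<m$ & $(q+v+w)(u)$ & \\
6 & $S_{\kappa+1+w_m}(x)$ & $(q+v+w)(u+x)$ & $+\int_0^x(q+v+w)^2$\\
7 & $S_{\kappa+w_m}(-x)$ & $(q+w)(u)$ & $-\int_0^x(q+w)^2$\\
8 & $Y_j\gets Y_j-w_j$ for all $j<m$ & $q(u)$ & \\ \hline
\end{tabular}
\end{center}
Only steps 3 and 7 need an explanation, and both use $v(u+x)=u^m$. Step 3 reads
the registers with leading coefficient $\kappa+1$, so it slides
$q(u+x)+u^m=(q+v)(u+x)$. Step 7 reads them with leading coefficient
$\kappa+w_m$, so it slides $(q+v+w)(u+x)-u^m=(q+w)(u+x)$. In both cases we use
$\int_0^{-x}g(u+x)\,du=-\int_0^xg(u)\,du$.

The work registers are restored. Steps 1 and 4 together add
$f_0+\sum_j\lambda_jv_j$ to $O$. The four slides add $2\int_0^xvw$, because
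\begin{equation*}
  q^2-(q+v)^2+(q+v+w)^2-(q+w)^2=2vw .
\end{equation*}
By~\eqref{eq:target}, the total is $f(x)$. By Lemma~\ref{lem:slide}, the program
is passive and makes four calls.
\end{proof}

Theorem~\ref{thm:four-call} and Corollary~\ref{cor:degree-bound} prove the first
theorem of the introduction.

\subsection{Several variables and small characteristic}
A simpler program comes close to the lower bound in every number of variables.
As in~\cite{BCKLS14}, a register alternates between its initial value $\tau$ and
$s=\tau+x$, and we write $x=s-\tau$. The new point is that a single auxiliary
register serves two terms of~\eqref{eq:factorization}, one in each direction.

\begin{proposition}
\label{prop:multivariate}
Over any field, $F\in K[x_1,\dots,x_d]$ has a passive four-call program with
$\lceil\rho(F)/2\rceil+d$ work registers.
\end{proposition}

\begin{proof}
Let $k=\lceil\rho(F)/2\rceil$. Evaluate~\eqref{eq:factorization} at $(-\tau,s)$,
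and split its terms into two groups. This gives polynomial maps
$a',a'',b',b''\colon K^d\to K^k$ with
\begin{equation*}
  F(s-\tau)=F(-\tau)+F(s)-F(0)+\ip{a'(\tau)}{b'(s)}+\ip{a''(\tau)}{b''(s)}.
\end{equation*}
Use work registers $H\in K^d$ and $Y\in K^k$, and define two sequences of basic
instructions:
\begin{align*}
  \mathsf A&:\quad Y\gets Y+a'(H);\quad O\gets O-\ip{a''(H)}{Y},\\
  \mathsf B&:\quad O\gets O+\ip{Y}{b'(H)};\quad Y\gets Y+b''(H).
\end{align*}
Run
\begin{equation*}
  \mathsf A;\ H\gets H+x;\ \mathsf B;\ H\gets H-x;\
  \mathsf A^{-1};\ H\gets H+x;\ \mathsf B^{-1};\ H\gets H-x .
\end{equation*}
Starting from $H=\tau$ and $Y=y$, the register $Y$ takes the values $y+a'$,
$y+a'+b''$, $y+b''$, and $y$. Here $a',a''$ are evaluated at $\tau$ and $b',b''$ at
$s=\tau+x$. The output changes by
\begin{equation*}
  -\ip{a''}{y+a'}+\ip{y+a'}{b'}+\ip{a''}{y+a'+b''}-\ip{y}{b'}
  =\ip{a'}{b'}+\ip{a''}{b''}.
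\end{equation*}
Finally, add $F(-H)-F(0)$ to $O$ once while $H=\tau$, and add $F(H)$ once while
$H=s$.
\end{proof}

With Theorem~\ref{thm:rank-bound}, this proves the second theorem of the
introduction. A univariate polynomial of degree $n\ge1$ has rank at most $n-1$
over any field. So the assumption on the characteristic in
Theorem~\ref{thm:four-call} can be dropped at the price of one more register.

\section{Programs with More Calls}
\label{sec:more}

We keep a register $H$ that alternates between $\tau$ and $s=\tau+x$. While
$H=\tau$, the expression $f(s-\tau)$ is a polynomial in $s$ whose coefficients
the program can evaluate. Its degree in $s$ is large, but it has small degree in
a few well-chosen powers of $s$. While $H=s$, the program can add these powers to
other registers. Interpolation then finishes the computation.

The interpolation step is that of Cook and Mertz~\cite{CM24,Gol24}, and the idea
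of lowering the degree by storing more monomials appears in~\cite{CM22}. Over a
small finite field, encodings of field elements as in~\cite{CM24,HPR26} lead to
related trade-offs, with costs that depend on $|K|$. The costs below depend only
on the degree.

\subsection{Programs from additive bases}

\begin{theorem}
\label{thm:basis}
Let $k\ge1$, and let $K$ have more than $k$ elements. Let $e_1,\dots,e_\ell$ be
positive integers such that each of $0,1,\dots,n-1$ is a sum of at most $k$ of
them, with repetitions allowed. Then every $f\in K[x]$ of degree at most $n$ lies
in $\RP^{\pass}_K(\ell+2,\,2k+2)$.
\end{theorem}

\begin{proof}
Let $f_n$ be the coefficient of $x^n$ in $f$, and expand
\begin{equation*}
  f(s-\tau)=f_ns^n+\sum_{i<n}a_i(\tau)s^i .
\end{equation*}
For each $i<n$, fix $\nu(i)\in\mathbb N^\ell$ with $\sum_j\nu(i)_je_j=i$ and
$|\nu(i)|=\sum_j\nu(i)_j\le k$. For $z=(z_1,\dots,z_\ell)$, define
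\begin{equation*}
  Q(\tau;z_0,z)=\sum_{i<n}a_i(\tau)\,z_0^{\,k-|\nu(i)|}z^{\nu(i)},
  \qquad b(s)=(s^{e_1},\dots,s^{e_\ell}).
\end{equation*}
Then $Q$ is homogeneous of degree $k$ in $(z_0,z)$, and
$Q(\tau;1,b(s))=f(s-\tau)-f_ns^n$.

For any $y\in K^\ell$, the polynomial
$\lambda\mapsto Q(\tau;\lambda,y+\lambda b(s))$ has degree at most $k$. By
homogeneity, its coefficient of $\lambda^k$ is $Q(\tau;1,b(s))$. Choose distinct
$\lambda_0=0,\lambda_1,\dots,\lambda_k\in K$, and put
$c_l=\prod_{j\ne l}(\lambda_l-\lambda_j)^{-1}$. Lagrange interpolation gives
\begin{equation}
  \sum_{l=0}^kc_l\,Q\bigl(\tau;\lambda_l,\,y+\lambda_lb(s)\bigr)=f(s-\tau)-f_ns^n .
  \label{eq:lagrange}
\end{equation}

The program has registers $H$, $Y=(Y_1,\dots,Y_\ell)$, and $O$. Set
$\lambda_{k+1}=0$. For $l=0,1,\dots,k$, it executes
\begin{align*}
  O&\gets O+c_l\,Q(H;\lambda_l,Y),\\
  H&\gets H+x,\\
  Y&\gets Y+(\lambda_{l+1}-\lambda_l)\,b(H),\\
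  H&\gets H-x .
\end{align*}
In round $0$ it also adds $f_nH^n$ to $O$ between the two calls.

Let $\tau$ and $y$ be the initial values of $H$ and $Y$, and let $s=\tau+x$. By
induction, round $l$ begins with $H=\tau$ and $Y=y+\lambda_lb(s)$. Since
$\lambda_{k+1}=0$, all work registers are restored at the end.
By~\eqref{eq:lagrange}, the output increases by $f(s-\tau)=f(x)$. The program is
passive and makes two calls in each of its $k+1$ rounds.
\end{proof}

\subsection{The resulting trade-offs}
Expansions in base $B$ provide two families of exponents.

\begin{corollary}
\label{cor:tradeoff}
Let $B\ge2$ and $j\ge1$, and let $f\in K[x]$ have degree at most $B^j$.
\begin{enumerate}
  \item If $|K|>j$, then $f\in\RP^{\pass}_K\bigl(j(B-1)+2,\;2j+2\bigr)$.
  \item If $|K|>j(B-1)$, then $f\in\RP^{\pass}_K\bigl(j+2,\;2j(B-1)+2\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every integer below $B^j$ is a sum of at most $j$ of the $j(B-1)$ numbers $cB^i$,
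where $1\le c<B$ and $0\le i<j$. It is also a sum of at most $j(B-1)$ terms from
$\{1,B,\dots,B^{j-1}\}$. Apply Theorem~\ref{thm:basis} to each family.
\end{proof}

The third theorem of the introduction follows. Use the first part with $j=k$ and
$B=\lfloor(r-2)/k\rfloor+1$, and the second with $j=r-2$ and
$B=\lfloor k/(r-2)\rfloor+1$. The case $B=1$ concerns linear polynomials and is
trivial. In particular, when $|K|\ge3$,
\begin{equation*}
  D^{\pass}_{r,K}(6)\ge\lfloor r/2\rfloor^2 .
\end{equation*}
The last three rows of the table in the introduction come from
$B=\lceil n^{1/j}\rceil$, with $j=k$, $j=r-1$, and $j=\lceil\log_2n\rceil$,
respectively.

\section{Catalytic Applications}
\label{sec:apps}
In this section the letters $m$ and $n$ take the meanings customary for each
problem.

\subsection{Frequency moments for catalytic streaming algorithms}
Consider a stream of $m\ge2$ items from $[n]$ in which item $i$ occurs $f_i$
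times. Its moment of order $D$ is $F_D=\sum_if_i^D$. A catalytic streaming
algorithm~\cite{BCCPV26,KKK26} makes several passes over the stream. It has a
small regular memory, and a catalytic memory that it must restore.

\begin{corollary}
\label{cor:streaming}
Let $D\ge2$, $1\le k\le D$, and $2\le r\le D$. The moment $F_D$ can be computed
exactly with $O(D\log m+\log n)$ bits of regular memory and any one of the
following:
\begin{itemize}
  \item $2k+2$ passes and $O(k\,nD^{1+1/k}\log m)$ bits of catalytic memory;
  \item $O(rD^{1/(r-1)})$ passes and $O(r\,nD\log m)$ bits of catalytic memory;
  \item $O(\log D)$ passes and $O(nD\log D\log m)$ bits of catalytic memory.
\end{itemize}
\end{corollary}

\begin{proof}
Choose a prime $p$ with $D^2m^D<p\le2D^2m^D$. Then $F_D<p$ and
$\log p=O(D\log m)$, and $\mathbb F_p$ is large enough for
Corollary~\ref{cor:tradeoff} in all three cases. Run $n$ copies of the program for
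$x^D$ side by side, the $i$th on input $f_i$. They share one output register,
which starts at zero and is kept in regular memory. The work registers are stored
in catalytic memory as in~\cite[Lemma~15]{BCKLS14}.

One pass performs a call in all copies at once: on reading item $i$, add $\pm1$ to
the register $H$ of copy $i$. Take $\lambda_l=l$ in the proof of
Theorem~\ref{thm:basis}. The coefficients of the program are then products and
quotients of small integers, and the vectors $\nu(i)$ are given by base-$B$
digits. Each basic instruction can therefore be evaluated term by term, with a
constant number of counters and field elements. The three bounds are the last
three rows of the table in the introduction.
\end{proof}

The following table compares these bounds with earlier ones.
\begin{center}
\small
\begin{tabular}{lcc}
\hline
 & passes & catalytic memory\\ \hline
\cite{BCCPV26,KKK26} & $4$ & $O(nD^2\log m)$\\
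\cite{BCCPV26,KKK26} & $D+1$ & $O(nD\log(mD))$\\
\cite{Vin26} & $O_r(D^{\log_{2r-1}4})$ & $O_r(nD\log m)$\\ \hline
This work & $6$ & $O(nD^{3/2}\log m)$\\
This work & $O(rD^{1/(r-1)})$ & $O(r\,nD\log m)$\\
This work & $O(\log D)$ & $O(nD\log D\log m)$\\ \hline
\end{tabular}
\end{center}

\subsection{Matrix powering}
For odd $N=2r-1$, Vinciguerra~\cite[Section~4.4]{Vin26} computes the $N$th power
of an $m\times m$ matrix with four calls and
$\binom{m^2+r-1}{r-1}-1=O_N(m^{N-1})$ work registers. We show that the exponent of
$m$ cannot be lowered.

\begin{corollary}
\label{cor:matrix}
Let $2\le N<m$, and suppose that $N!\ne0$ in $K$. Every passive four-call program
that computes the $(1,2)$ entry of $A^N$, for $A\in M_m(K)$, has at least
\begin{equation*}
  \frac12\left\lfloor\frac{m-2}{N-1}\right\rfloor^{N-1}
\end{equation*}
work registers.
\end{corollary}

\begin{proof}
We use the standard rank bound for iterated matrix multiplication; see
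\cite{NW97}. Let $w=\lfloor(m-2)/(N-1)\rfloor$. Choose disjoint sets
$L_0,\dots,L_N\subseteq[m]$ with $L_0=\{1\}$, $L_N=\{2\}$, and $|L_i|=w$ otherwise.
Set to zero every entry of $A$ outside the blocks $L_{i-1}\times L_i$. The program
then computes the polynomial $F$ that sums, over the $w^{N-1}$ paths through these
layers, the product of the entries along the path.

For a path $\pi$, let $\alpha(\pi)$ and $\beta(\pi)$ be the exponent vectors of
its odd-numbered and even-numbered edges. Each inner vertex lies on one edge of
each kind, so either vector determines $\pi$. The coefficient of
$x^{\alpha(\pi)}y^{\beta(\pi')}$ in $\Delta F$ is therefore $1$ if $\pi=\pi'$, and
$0$ otherwise. Hence $\rho(F)\ge w^{N-1}$, and Theorem~\ref{thm:rank-bound}
applies.
\end{proof}

The bound also holds for passive programs that output the whole matrix, since the
other output registers can be deleted. For $N\le m/2$ it is at least $2^{N-2}$.
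Matrix powering with constantly many calls and polynomially many registers has
been proposed as a route to larger circuit classes in catalytic
logspace~\cite{Mer23,AFMSV25,Vin26}. Under the above assumption on $K$, a passive
program of that kind needs at least five calls.

\section{Conclusion and Future Directions}

In characteristic $0$, four calls and $r$ registers compute passively exactly the
polynomials of degree at most $2r-1$. Six calls already reach quadratic degree,
and the attainable degree is exponential in the smaller of the two resources.

We do not know what happens with five calls. Is $D^{\pass}_{r,K}(5)$ still linear
in $r$? More generally, is $D^{\pass}_{r,K}(t)=\Theta_t(r^{\lfloor t/2\rfloor-1})$
in characteristic $0$? This holds for $t=2$ and $t=3$ by~\cite{Vin26}, and for
$t=4$ by our results. The proof of Lemma~\ref{lem:commutation} is specific to four
calls, so the next case needs another idea.

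Theorem~\ref{thm:finite} covers only powers, and it gives no estimate for
$N(r,t)$. An explicit bound, or an extension to all polynomials, would be of
interest. Finally, Theorem~\ref{thm:nonpassive} leaves open whether reading the
output register ever saves a register in a four-call program for $x^n$.

\end{document}
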